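# The Price of Simultaneous Fairness in Bayesian Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender reveals information about $n$ agents, whose values lie in $[1,V]$, to a receiver who maximizes welfare up to a tolerance $\varepsilon$. How well can one policy approximate all symmetric concave fairness objectives at once? For independent values and independent signals, the answer was known to lie between $\Omega(\log\log V)$ and $O(\varepsilon^{-1}\log V)$. The case of correlated signals was open.

We settle both cases. With unrestricted signals, the optimal factor for selecting one agent is $(1+o(1))\ln(V/\varepsilon)$. For allocating at most $r$ units it is $\Theta(\log(rV/\varepsilon))$. The upper bounds hold for every correlated prior and every integral feasibility constraint, submodular or not. With independent signals the optimal factor is $\Theta(\varepsilon^{-1}\log V)$, and with an exact receiver it is $\Theta(n)$. Finally, under independent signals and polymatroid constraints, max-min fairness and Nash welfare are NP-hard to approximate within any constant. Both had been expected to admit an FPTAS.

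## 1. Model and results

### 1.1 Model

We use the Bayesian persuasion model [7] as specialized in [1, 2]. A state $v\in[1,V]^n$ is drawn from a known prior. The receiver chooses an allocation $x$ from a polytope $X\subseteq\mathbb R^n_{\ge0}$. Agent $i$ gets $v_ix_i$, and the receiver gets $v\cdot x$. Write $x(S)=\sum_{i\in S}x_i$. We consider three kinds of constraint.

- *Selection*: $X=\{x\ge0: x([n])\le1\}$.
- *Polymatroids*: $X=\{x\ge0:x(S)\le f(S)\ \forall S\}$, where $f$ is monotone and submodular with $f(\emptyset)=0$.
- *Integral constraints of rank $r$*: every vertex of $X$ is an integer vector with sum at most $r$. This covers every family of feasible sets of size at most $r$, including matchings and knapsack constraints.

A *signal* is a pair $(s,x)$. Here $s(v)\in[0,1]$ is the probability of sending it in state $v$, and $x\in X$ is the recommended allocation. The vector
$$a(s)=\mathbb E[s(v)\,v]$$
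is the posterior mean multiplied by the probability of the signal. A *policy* is a finite list of signals with $\sum s\equiv1$. It gives agent $i$ the utility $U_i=\sum_{(s,x)}a_i(s)x_i$.

A signal is *obedient* if $x$ maximizes $a(s)\cdot x$ over $X$. It is *$\varepsilon$-obedient* if $x$ maximizes $c\cdot x$ for some $c$ with $a(s)\le c\le(1+\varepsilon)a(s)$. For selection, this says that the recommended agent's posterior mean is within a factor $1+\varepsilon$ of the best. A policy has either property if all its signals do. By splitting signals, we may assume that such policies recommend only vertices. We take $0<\varepsilon\le1$ unless stated otherwise.

The receiver of [1] rounds posterior means into buckets $[(1+\varepsilon)^{k-1},(1+\varepsilon)^k)$, the last one closed, and then optimizes. Call the corresponding signals *bucket-obedient*. On a polymatroid, optimality depends only on the order of the coordinates, so
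$$\text{obedient}\ \Rightarrow\ \text{bucket-obedient}\ \Rightarrow\ \varepsilon\text{-obedient}.\tag{1}$$

Let $Q_k(U)$ be the sum of the $k$ smallest entries of $U$. Let $Q_k^*$ be its supremum over obedient policies, with $Q_0^*=0$. A policy is *$\alpha$-majorized* if $Q_k(U)\ge Q_k^*/\alpha$ for every $k$. Equivalently, it $\alpha$-approximates every nonnegative, nondecreasing, symmetric, concave function of the utilities [5].

For a product prior, a policy is *independent* if it has the following form. After a public coin toss, each agent's message is drawn independently from that agent's own value. The recommendation uses only the coin, the messages and fresh randomness. In statements about independent policies, the benchmark $Q_k^*$ is also restricted to independent policies.

### 1.2 Previous results

Mixing the $n$ optimal policies uniformly always gives the factor $n$ [5].

Banerjee, Munagala, Shen and Wang [2] studied selection with product priors and independent policies. They proved an upper bound of $O(\varepsilon^{-1}\log V)$ for an approximate receiver, and a lower bound of $(\log\log V)/3$.

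Bai, Munagala, Shen and Zhu [1] extended the upper bound to polymatroids. Their factor is the number of buckets, $K=\log_{1+\varepsilon}V$, and it holds against a bucket-obedient benchmark. (Their informal statement displays $O(\log\frac V\varepsilon)$, but the formal theorem is $O((\log V)/\varepsilon)$.) They ask for an extension to correlated signals. They also suggest that max-min fairness and Nash welfare are likely to admit an FPTAS.

Dughmi and Xu [3] optimize a single objective with correlated signals, and Jia, Wang and Xu [6] compare independent and joint signals for an additive receiver. Neither gives a majorization guarantee for agents' utilities.

### 1.3 New results

Put $\kappa=1+1/\varepsilon$ and
$$A(\Lambda)=\ln\Lambda+\ln(3+\ln\Lambda)+4 .$$

**Theorem 1 (main theorem).** *For every prior, however correlated, there is an $\varepsilon$-obedient $A(\Lambda)$-majorized policy, where*

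- *(a) $\Lambda=\kappa\min\{V,n\}$ for selection;*
- *(b) $\Lambda=\kappa rV$ for integral polymatroids of rank $r$;*
- *(c) $\Lambda=\kappa rV^2$ for arbitrary integral constraints of rank $r$.*

The proof extends to general persuasion problems (Corollary 8). For selection it yields a polynomial-time algorithm that needs only samples from the prior (Proposition 9).

The rank disappears if the receiver's tolerance applies to total welfare. Call a signal *$\varepsilon$-optimal* if $(1+\varepsilon)\,a(s)\cdot x\ge\max_{y\in X}a(s)\cdot y$. This is weaker than $\varepsilon$-obedience.

**Theorem 2.** *For every prior and every polymatroid there is an $\varepsilon$-optimal $O(\log(2V/\varepsilon))$-majorized policy. If $f$ is integer-valued, its recommendations are integer vectors.*

Theorem 1 is tight in each of $V$, $\varepsilon$ and $r$.

**Theorem 3.** *The following hold even for product priors.*

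- *(a) If $V>1+\varepsilon$ and $\alpha<\ln\frac{V-1}{\varepsilon}$, some selection instance has no $\varepsilon$-obedient $\alpha$-majorized policy.*
- *(b) If $V>1$ and $\alpha<n-1$, some $n$-agent selection instance has no obedient $\alpha$-majorized policy. The same holds for independent policies.*
- *(c) Let $V=2$, $\varepsilon\le1/15$ and $m\ge1$. There is an instance on an integral polymatroid, with $2m+1$ agents and rank below $2^{m+1}$, in which every $\varepsilon$-obedient $\alpha$-majorized policy has $\alpha\ge m/12$.*

The next theorem closes the gap left by [1, 2].

**Theorem 4.** *Consider selection with independent policies.*

- *(a) For $V\ge2$ and $\varepsilon\le1/12$, there is an instance with $\mathrm{poly}(V,1/\varepsilon)$ agents in which every $\varepsilon$-obedient $\alpha$-majorized policy has $\alpha\ge(\log_2V)/(576\,\varepsilon)$.*
- *(b) If $V=(1+\varepsilon)^K$ with $K\ge2$ an integer and $\alpha<K$, some instance has no bucket-obedient $\alpha$-majorized policy. Thus the factor $K$ of [1] is exactly optimal.*

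For $V\ge2$ and $\varepsilon\le1/15$, the worst-case factors are therefore as follows.

| Setting | Previously | Now |
|---|---|---|
| Unrestricted signals, selection | generic bounds [5] | $(1+o(1))\ln(V/\varepsilon)$ as $V/\varepsilon\to\infty$ |
| Unrestricted signals, rank $r$ | generic bounds [5] | $\Theta(\log(rV/\varepsilon))$ |
| Independent signals, selection or polymatroids | $\Omega(\log\log V)$ and $O(\varepsilon^{-1}\log V)$ | $\Theta(\varepsilon^{-1}\log V)$ |
| Exact receiver, fixed $V$ | at most $n$ | between $n-1$ and $n$ |

Our last result concerns a single objective. Nash welfare is the geometric mean of the utilities.

**Theorem 5.** *Consider polymatroid instances with $V=2$ and independent values, each supported on at most two points. Given a number $z>0$, consider the problem of distinguishing these two cases:*

- *Yes: some obedient independent policy gives every agent utility at least $z$.*
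- *No: every $\varepsilon$-obedient independent policy has Nash welfare below $z/C$.*

*(a) For every constant $C$ there is a constant $\varepsilon>0$ for which this is NP-hard, even when $z$ is a constant and every $f(\{i\})$ is bounded by a constant.*

*(b) For every $\delta>0$ it is NP-hard with $C=(1/\varepsilon)^{1-\delta}$, where $\varepsilon\ge1/\mathrm{poly}(n)$ is part of the input.*

The minimum utility is at most the Nash welfare. So unless P = NP, neither optimum can be approximated within any constant in time $\mathrm{poly}(n,V,1/\varepsilon)$. This holds for all three receivers in (1), and even if an inverse-polynomial additive error is allowed.

We use standard facts about polymatroids from [9, Chapter 44].

## 2. Proof of Theorem 1

The idea is to run the optimal policies for $Q_1,\dots,Q_n$ on top of one another, with the poorest agents first. A policy that delivers little utility uses little probability mass. Policies for much poorer sets can therefore overload only a small event. We delete that event from the later signals, and the receiver's tolerance absorbs the damage.

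We will use the fact that any list of signals with $\sum s\le1$ can be *completed* to a policy. With the remaining probability, recommend a vertex that is optimal for the true state. The added signals are obedient, and no utility decreases.

### 2.1 It suffices to handle one ordering

The following is a minimax form of Edmonds' greedy argument. For an ordering of the agents, let $S_k$ denote the set of its first $k$ agents.

**Lemma 6.** *Suppose that for every ordering there is a policy with $U(S_k)\ge Q_k^*/\alpha$ for all $k$. Then some mixture of these policies is $\alpha$-majorized.*

*Proof.* Put $z_k=Q^*_k/\alpha$. For fixed $U$, the sequence $Q_k(U)$ is convex in $k$. A supremum of convex sequences is convex, so the increments $z_k-z_{k-1}$ are nondecreasing.

We need a mixture with $U(S)\ge z_{|S|}$ for every set $S$. By the finite minimax theorem, it suffices to find, for each distribution of a random set $S$, one of our policies with $\mathbb E\,U(S)\ge\mathbb E\,z_{|S|}$.

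Let $w_i=\Pr[i\in S]$. Relabel the agents so that $w_1\ge\dots\ge w_n$, and put $w_{n+1}=0$. The policy for this ordering satisfies
$$\mathbb E\,U(S)=\sum_k(w_k-w_{k+1})U(S_k)\ge\sum_k(w_k-w_{k+1})z_k=\mathbb E\sum_{i\in S}(z_i-z_{i-1})\ge\mathbb E\,z_{|S|}.$$
The last step holds because the first $|S|$ increments are the smallest. ∎

### 2.2 Stacking policies

Write $u_S(s,x)=\sum_{i\in S}a_i(s)x_i$.

**Lemma 7.** *Let $\phi(v)\ge0$ be a function and let $\Lambda\ge1$. Suppose that for every set $S$, every obedient signal $(s,x)$ with $x$ a vertex and $u_S(s,x)>0$ has the following two properties.*

- *(Size) $\mathbb E[s\phi]\le u_S(s,x)$.*
- *(Repair) For every event $B$ there is an $\varepsilon$-obedient signal $(s',x')$ with $s'\le s\mathbf 1_{B^c}$ and*
$$u_S(s',x')\ge u_S(s,x)-\Lambda\,\mathbb E[s\phi\mathbf 1_B].$$

*Then there is an $\varepsilon$-obedient $A(\Lambda)$-majorized policy.*

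*Proof.* Fix an ordering, a number $\theta\in(0,1)$, and a number $R>\Lambda$. Put $q_k=\theta Q_k^*$ and $T=2+\ln R$. The sequence $q_k$ is nondecreasing.

**Step 1: levels.** Suppose $q_k>0$. Take an obedient policy with $Q_k\ge q_k$. It gives $S_k$ utility at least $q_k$. Discard its signals that give nothing to $S_k$, and scale down the others so that $S_k$ gets exactly $q_k$. Call the resulting list *level $k$*. If $q_k=0$, level $k$ is empty.

Let $d_k(v)$ be the sum of $s(v)$ over level $k$. By (Size),
$$0\le d_k\le1,\qquad\mathbb E[d_k\phi]\le q_k .$$
Put $\lambda_k=1-q_{k-1}/q_k$, with $\lambda_k=0$ if $q_k=0$. Then $\lambda_kq_k=q_k-q_{k-1}$. Define
$$D_k=\sum_{j\le k}\lambda_jd_j,\qquad B_k=\{v:D_k(v)>T\}.$$

**Step 2: overload is rare.** We claim that
$$\mathbb E[\phi\mathbf 1_{B_k}]\le q_k/R.\tag{2}$$
Call an index $j\le k$ *old* if $q_j\le q_k/R$, and *recent* otherwise.

The first recent index has $\lambda_j\le1$. Each later one has $\lambda_j\le\ln(q_j/q_{j-1})$. So in every state, the recent indices contribute at most $1+\ln R=T-1$ to $D_k$. On $B_k$, the old indices must therefore contribute more than $1$. They form a prefix, so
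$$\mathbb E[\phi\mathbf 1_{B_k}]\le\sum_{j\text{ old}}\lambda_j\,\mathbb E[d_j\phi]\le\sum_{j\text{ old}}(q_j-q_{j-1})\le q_k/R .$$

**Step 3: repair and combine.** Apply (Repair), with $S=S_k$ and $B=B_k$, to every signal of level $k$. By (2) and $d_k\le1$, the repaired level gives $S_k$ at least $(1-\Lambda/R)q_k$.

Multiply the repaired signals of level $k$ by $\lambda_k/T$, and take all levels together. Fix a state $v$. Since $D_k(v)$ is nondecreasing in $k$, the levels with $v\notin B_k$ form a prefix $1,\dots,l$. Only these levels send signals in state $v$, and their total probability is at most $D_l(v)/T\le1$.

The list can thus be completed to an $\varepsilon$-obedient policy. Since $S_j\subseteq S_k$ for $j\le k$,
$$U(S_k)\ge\frac{1-\Lambda/R}{T}\sum_{j\le k}\lambda_jq_j=\frac{1-\Lambda/R}{T}\,\theta\, Q_k^* .$$

Finally, put $L=\ln\Lambda$ and choose $R=\Lambda(L+3)$. Then
$$\frac{T}{1-\Lambda/R}=L+3+\ln(L+3)+\frac{\ln(L+3)}{L+2}<A(\Lambda).$$
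Take $\theta$ close enough to $1$ and apply Lemma 6. ∎

### 2.3 Verifying the two properties

Take $\phi\equiv1$ for now. If $x$ is integral and $u_S(s,x)>0$, then some $i\in S$ has $x_i\ge1$. Also $a_i(s)\ge\mathbb E[s]$. This proves (Size).

For (Repair), put $s'=s\mathbf 1_{B^c}$, $a=a(s)$, $a'=a(s')$ and $b=\mathbb E[s\mathbf 1_B]$. Then $0\le a_i-a_i'\le Vb$ for all $i$. Note that $1-1/\kappa=1/(1+\varepsilon)$.

**Part (c).** Suppose $\kappa Vb\le\mathbb E[s]$. Then $a_i-a_i'\le a_i/\kappa$, so $a'\le a\le(1+\varepsilon)a'$. Thus $(s',x)$ is $\varepsilon$-obedient, with $c=a$. The loss is at most $rVb$.

Otherwise, use the zero signal. The loss is at most $rV\,\mathbb E[s]<\kappa rV^2b$.

**Part (b).** The vertex $x$ is the greedy vector of an order that sorts $a$ nonincreasingly. Put
$$c_i=\min\{a_i,(1+\varepsilon)a_i'\}.$$
Sort the agents by nonincreasing $c$, breaking ties by the old order, and let $x'$ be the new greedy vector. Since $a'\le c\le(1+\varepsilon)a'$, the signal $(s',x')$ is $\varepsilon$-obedient. We bound each agent's loss.

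Suppose $c_i=a_i$. Any $j$ before $i$ in the new order has $a_j\ge c_j\ge a_i$. It was therefore before $i$ in the old order, using the tie-breaking rule if $a_j=a_i$. By submodularity, $x_i'\ge x_i$. So agent $i$ loses at most $(a_i-a_i')x_i$.

Suppose instead that $c_i<a_i$. Then $a_i>(1+\varepsilon)a'_i$, so agent $i$ loses at most $a_ix_i\le\kappa(a_i-a_i')x_i$.

Summing over the agents gives
$$u_S(s,x)-u_S(s',x')\le\kappa\,\mathbb E[s\mathbf 1_B\;v\cdot x]\le\kappa rVb.\tag{3}$$

**Part (a).** Part (b) gives $\Lambda=\kappa V$. To get $\Lambda=\kappa n$, take $\phi(v)=\frac1n\max_jv_j$ instead. An obedient signal recommending agent $i$ satisfies $\mathbb E[s\phi]\le\frac1n\sum_ja_j\le a_i$, which is (Size). Since $v\cdot x\le n\phi(v)$, the first inequality in (3) gives (Repair).

This proves Theorem 1. ∎

### 2.4 Two consequences

**Corollary 8.** *Consider any Bayesian persuasion problem with finitely many actions, receiver payoffs in $[0,1]$, and $n$ stakeholders. Suppose each action has a fixed set of beneficiaries, who each get payoff at least $1$ in every state, while all others get $0$. Suppose the stakeholders' total payoff never exceeds $W\ge1$. Then there is an $A(\kappa W)$-majorized policy in which every recommendation is within an additive $\varepsilon$ of optimal for the receiver.*

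*Proof.* The proofs of Lemmas 6 and 7 do not use the form of the payoffs. With $\phi\equiv1$, (Size) is immediate.

If $\kappa b\le\mathbb E[s]$, delete $B$ and keep the recommendation. The receiver's conditional regret is at most $b/(\mathbb E[s]-b)\le\varepsilon$, and the loss is at most $Wb$. Otherwise drop the signal, losing at most $W\,\mathbb E[s]<\kappa Wb$. ∎

**Proposition 9.** *For selection, given samples from the prior and $\delta\in(0,1)$, one can implement in time $\mathrm{poly}(n,V,1/\varepsilon,1/\delta)$ a $3\varepsilon$-obedient policy with $Q_k(U)\ge(Q_k^*-\delta)/A(\kappa V)$ for all $k$.*

*Proof.* Lemma 7 also applies to an $\varepsilon$-obedient benchmark, with $\phi\equiv1$ and $\Lambda=\kappa V$, if the output may be $3\varepsilon$-obedient. To repair a signal recommending $i$, keep the recommendation when $(1+\varepsilon)a_i'\ge a_i$ and drop the signal otherwise. This works because $(1+\varepsilon)^2\le1+3\varepsilon$.

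We use the sampling device of Dughmi and Xu [3]. Insert the true state at a uniformly random position in a list of fresh samples, and treat the list as an empirical prior. Let $\widehat Q_k$ be its optimum over $\varepsilon$-obedient policies. Compute these optima, and then a $3\varepsilon$-obedient policy with $Q_k\ge\widehat Q_k/A(\kappa V)$ for all $k$. These are linear programs of polynomial size, because one signal per agent suffices and
$$Q_k(U)=\max_z\Big(kz-\sum_i(z-U_i)^+\Big).$$
Recommend as this policy does at the true state.

Conditional on the list, the position of the true state is uniform. So the overall vectors $a(s)$ and $U$ are averages of the empirical ones. Approximate obedience is preserved by linearity, and $Q_k(U)\ge\mathbb E\,\widehat Q_k/A(\kappa V)$ by concavity.

It remains to show $\mathbb E\,\widehat Q_k\ge Q_k^*-\delta$. Fix an obedient policy with one signal per agent and $Q_k\ge Q_k^*-\delta/4$. Discard its signals of probability below $\delta/(4nV)$, losing at most $\delta/4$.

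By Hoeffding's inequality, polynomially many samples estimate all the remaining numbers $a_j(s)$ within relative error $\min\{\varepsilon/3,\delta/(4V)\}$, except with probability $\delta/(4V)$. When they do, the remaining signals are $\varepsilon$-obedient for the empirical prior and lose at most $\delta/4$ more. Since $Q_k^*\le V$, the failure event costs at most $\delta/4$. ∎

## 3. Proof of Theorem 2

Let $r=f([n])>0$. Let $b=r/(\kappa V)$, rounded down if $f$ is integer-valued. If $b=0$, then $f$ is integer-valued and $r<\kappa V$, so Theorem 1(b) suffices. Otherwise $b\ge r/(2\kappa V)$. Fix an ordering. We construct two policies.

**Indices with $Q_k^*>b$.** Since $Q_k^*\le rV$, these optima lie in $J=\lceil\log_2(2\kappa V^2)\rceil$ dyadic intervals. For the least index $k$ in each occupied interval, take an obedient policy with $Q_k\ge Q_k^*/2$. The uniform mixture has $U(S_k)\ge Q_k^*/(4J)$ for every index with $Q_k^*>b$.

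**Indices with $Q_k^*\le b$.** Let $g=\min\{f,b\}$, which is monotone and submodular. Let $H=1+\ln V$. Draw a threshold $\tau$ that equals $1$ with probability $1/H$ and has density $1/(Ht)$ on $(1,V]$.

In state $v$, put $E_t=\{i:v_i\ge t\}$. Let $y$ be the greedy vector of $g$ on $E_\tau$, in the fixed ordering, and zero elsewhere. Then $y\in X$ and $y(S_k)=g(S_k\cap E_\tau)$. Hence
$$\mathbb E_\tau\sum_{i\in S_k}v_iy_i\ \ge\ \mathbb E_\tau[\tau\, g(S_k\cap E_\tau)]=\frac1H\int_0^Vg(S_k\cap E_t)\,dt .$$
If $f(S_k)\ge b$, the integral is at least $b\ge Q_k^*$. Otherwise $g=f$ on subsets of $S_k$. Then for every $x\in X$, the integral is at least $\int_0^Vx(S_k\cap E_t)\,dt=\sum_{i\in S_k}v_ix_i$. In both cases, the expectation of the integral over $v$ is at least $Q_k^*$.

We now extend $y$ to a nearly optimal allocation. Let $x$ be a greedy optimum for $v$, so that $x([n])=r$ and $v\cdot x\ge r$. In a polymatroid, all maximal feasible vectors below a given vector have the same sum. So there is a feasible $x'$ with
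$$y\le x'\le\max\{x,y\},\qquad x'([n])=r,$$
and it can be chosen integral when $f$ is. Then $\sum_i(x_i-x_i')^+=\sum_i(x_i'-x_i)^+\le y([n])\le b$. Therefore
$$v\cdot x'\ge v\cdot x-Vb\ge v\cdot x/(1+\varepsilon).$$
Recommend $x'$, chosen as a fixed function of $(x,y)$. This uses finitely many signals. They are $\varepsilon$-optimal because the inequality holds in every state. The policy has $U(S_k)\ge Q_k^*/H$ for every index with $Q_k^*\le b$.

Mix the two policies equally and apply Lemma 6 with $\alpha=2\max\{H,4J\}$. ∎

## 4. Lower bounds

### 4.1 Tools

**Lemma 10.** *Partition the agents into groups $G_1,\dots,G_{m+1}$. Suppose that for each $k$, some obedient policy gives every member of $G_k$ at least $g_k$. Suppose $g_{k+1}\ge Mg_k$ for all $k\le m$, where $M>1$. Then every $\alpha$-majorized policy satisfies*
$$W_k:=U(G_1\cup\dots\cup G_k)\ \ge\ (1-1/M)\,|G_k|\,g_k/\alpha .$$
*If the given policies are independent, this also holds for the independent benchmark.*

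*Proof.* For each $l\ge k$, play the policy for $G_l$ with probability $(1-1/M)M^{k-l}$. Assign the leftover probability to any one of them. Every agent in $G_k\cup\dots\cup G_{m+1}$ gets at least $(1-1/M)g_k$.

Let $j=|G_1|+\dots+|G_k|$. Any $j$ agents include at least $|G_k|$ of those agents, so $Q_j^*\ge(1-1/M)|G_k|g_k$. Finally, $W_k\ge Q_j(U)$. ∎

**Binary incumbents.** A *binary incumbent* is an agent with value $1$ ("low") with probability $\gamma$, and value $V$ otherwise. Any message $\sigma$ that gives it posterior mean $\mu$ satisfies
$$\Pr[\sigma]\,(V-\mu)=\gamma(V-1)\Pr[\sigma\mid\text{low}].\tag{4}$$
So for $t<V$, its posterior mean is at most $t$ with probability at most
$$q(t)=\frac{\gamma(V-1)}{V-t}.$$
For $t$ between $1$ and the prior mean, this bound is attained by *pooling at $t$*. This means sending one message in all low states and in just enough high states to make its posterior mean $t$.

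**Lottery instances.** These are selection instances with independent values. Fix thresholds $1<t_1<\dots<t_m<V$, and put $p=(t_1-1)/(V-1)$.

- For $k\le m$, group $G_k$ has $n_k$ *candidates*. Each has value $t_k$ with probability $p$, and value $1$ otherwise. Every candidate's prior mean is at most $t_1$.
- Group $G_{m+1}$ has $N$ identically distributed *incumbents*, with prior mean at least $t_m$.

Let $F(t)$ be the largest probability, over independent messages, that all incumbents have posterior mean at most $t$. It is attained in our examples. Put $h_k=t_kF(t_k)$.

To favor $G_k$, reveal its members' values, reveal nothing about the other candidates, and use incumbent messages attaining $F(t_k)$. When all incumbents have posterior mean at most $t_k$, recommend a uniformly random member of $G_k$ with value $t_k$, if there is one. In all other cases recommend any best agent. To favor the incumbents, reveal nothing and choose uniformly among them. These obedient independent policies give
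$$g_k=\frac{(1-(1-p)^{n_k})\,h_k}{n_k}\quad(k\le m),\qquad g_{m+1}=\frac{t_m}N.\tag{5}$$

As $n_k\to\infty$, we have $g_k\to0$ and $n_kg_k\to h_k$. Given $\xi>0$, choose $M$ large, and then choose $n_m,\dots,n_1$ large in turn. Lemma 10 then shows that every $\alpha$-majorized policy has
$$W_k\ge(1-\xi)\,h_k/\alpha\qquad(k\le m).\tag{6}$$

**Resource instances.** There are several resources, each with a capacity and a set of users. Let $f(S)$ be the total capacity of the resources that have a user in $S$. This defines a polymatroid. An optimal vertex gives each resource entirely to a user of largest weight. So an $\varepsilon$-obedient signal gives a resource to $i$ only if no other user has posterior mean above $1+\varepsilon$ times that of $i$.

### 4.2 Proof of Theorem 3

**Parts (a) and (b).** We allow $\varepsilon=0$ here. Choose numbers
$$V-1>z_1>\dots>z_m>z_{m+1}=\varepsilon .$$
Take a lottery instance with $t_k=V/(1+z_k)$ and one binary incumbent, with $\gamma$ small enough that its mean is at least $t_m$. Put $\beta=\gamma(V-1)$. Then $h_k=t_kq(t_k)=\beta/z_k$.

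Consider any $\varepsilon$-obedient signal $\sigma$, independent or not, that recommends a member of $G_k$. It gives that candidate utility at most $t_k\Pr[\sigma]$. The incumbent's posterior mean is at most $(1+\varepsilon)t_k$, so by (4),
$$(z_k-\varepsilon)\,t_k\Pr[\sigma]=\big(V-(1+\varepsilon)t_k\big)\Pr[\sigma]\le\beta\Pr[\sigma\mid\text{low}].$$
Summing over signals gives
$$\beta\ \ge\ \sum_{k\le m}(z_k-\varepsilon)\,U(G_k)=\sum_{k\le m}(z_k-z_{k+1})\,W_k.\tag{7}$$

For (a), combine (6) and (7) to get
$$\alpha\ge(1-\xi)\sum_{k\le m}\frac{z_k-z_{k+1}}{z_k}.$$
As the partition becomes finer and $z_1\to V-1$, the sum tends to $\int_\varepsilon^{V-1}dz/z=\ln\frac{V-1}\varepsilon$. Let $\xi\to0$.

For (b), take $\varepsilon=0$ and $m=n-1$. For $k\le m$, take $n_k=1$ and $z_k=M^{-k}$, with $M$ large. By (5), $g_k=p\beta M^k$, and $g_{m+1}\ge Mg_m$ when $\gamma$ is small. Lemma 10 and (7) give
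$$\alpha\ge p\,(1-1/M)^2(n-1).$$
As $M\to\infty$, we have $t_1\to V$ and so $p\to1$. The benchmark policies are independent, so the bound holds in both models.

**Part (c).** Take a resource instance with independent binary incumbents $0,1,\dots,m$, where $V=2$ and $\gamma$ is small. Add $m$ candidates of deterministic value $3/2$. For $k=1,\dots,m$, resource $k$ has capacity $2^k$. Its users are candidate $k$ and incumbents $0$ and $k$.

The event that exactly one of incumbents $0$ and $k$ is low has probability at least $\gamma$. It gives both of them posterior mean $3/2$. So candidate $k$ can be given $g_k=\frac32\,2^k\gamma$. Revealing nothing and splitting the resources evenly gives every incumbent at least $1\ge2g_m$. Apply Lemma 10 with $M=2$, with candidate $k$ as $G_k$ and the incumbents as $G_{m+1}$. It gives $W_k/g_k\ge1/(2\alpha)$.

Now take any $\varepsilon$-obedient policy, and let $P_k$ be the probability that candidate $k$ receives its resource. A signal that serves candidate $k$ gives incumbents $0$ and $k$ posterior means at most $8/5$. Each is then low with conditional probability at least $2/5$. Looking at incumbent $0$, the signals serving any candidate have total probability at most $5\gamma/2$.

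Let $Z$ be the number of low incumbents. A signal serving two or more candidates has $\mathbb E[Z\mid\sigma]\ge6/5$. Such signals have total probability at most
$$5\,\mathbb E(Z-1)^+\le5\binom{m+1}2\gamma^2 .$$
Hence $\sum_kP_k\le3\gamma$ for small $\gamma$. Candidate $j$ has utility $g_jP_j/\gamma$, so
$$\frac m{2\alpha}\le\sum_k\frac{W_k}{g_k}=\sum_j\frac{P_j}\gamma\sum_{k= j}^m2^{j-k}\le6 .\qquad∎$$

### 4.3 Proof of Theorem 4

Under an independent policy, once the public coin is fixed, the incumbents' messages are independent of the candidates' messages. With $N$ incumbents, a candidate of posterior mean $t$ is then worth roughly $t^{N+1}$, up to scaling. Taking $N\approx1/\varepsilon$ in effect replaces $V$ by $V^{1/\varepsilon}$.

**Part (a).** Take a lottery instance with $N=\lfloor1/(12\varepsilon)\rfloor$ incumbents, each uniform on $[1,V]$. On an event of probability $\pi$, such an incumbent has conditional mean at least $1+\pi(V-1)/2$. Hence
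$$F(t)\le\Big(\frac{2(t-1)}{V-1}\Big)^N .$$
Equality holds for $t\le(V+1)/2$, by pooling the values in $[1,2t-1]$. Set
$$m=1+\lfloor N\log_2(2V-2)\rfloor,\qquad t_k=1+\tfrac14\,2^{(k-1)/N},\qquad n_k=\lceil4V\rceil+2N .$$
Then $t_m\le(V+1)/2$, $h_{k+1}\ge2h_k$ and $pn_k\ge1$. By (5) and $n_m\ge2N$, Lemma 10 applies with $M=2$. It gives
$$W_k\ge\frac{(1-1/e)\,h_k}{2\alpha}\ge\frac{h_k}{4\alpha}.$$

Take any $\varepsilon$-obedient independent policy. Let $Z$ be the largest posterior mean of a candidate, and let $J$ be the least index with $(1+\varepsilon)t_J\ge Z$. Given the public coin, $J$ is independent of the incumbents' messages.

Suppose a member of $G_1\cup\dots\cup G_k$ is selected. Then $J\le k$, the winner's posterior mean is at most $(1+\varepsilon)t_J$, and every incumbent's is at most $(1+\varepsilon)^2t_J$. For $t\ge5/4$,
$$\frac{(1+\varepsilon)^2t-1}{t-1}\le1+5(2\varepsilon+\varepsilon^2)\le1+12\varepsilon .$$
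So $F((1+\varepsilon)^2t_J)\le e\,F(t_J)$. Since $(1+\varepsilon)e<3$, we get $W_k\le3\,\mathbb E[h_J\mathbf 1_{J\le k}]$. Therefore
$$\frac m{4\alpha}\le\sum_k\frac{W_k}{h_k}\le3\,\mathbb E\sum_{k\ge J}\frac{h_J}{h_k}\le6 .$$
Since $m\ge N\log_2V$ and $N\ge1/(24\varepsilon)$, part (a) follows.

**Part (b).** Put $\eta=1+\varepsilon$ and $m=K$, and fix $\xi\in(0,1)$. Use $N$ binary incumbents, and let $t_K$ be their prior mean. Choose $\gamma$ so small that $t_K>\max\{\eta^{K-1},(1-\xi)V\}$. Then $F(t)=q(t)^N$ for $t\le t_K$, and $F(V)=1$.

Put $H_k=\eta^kF(\eta^k)$. Choose $N$ so large that $H_k\le\xi H_{k+1}$ for all $k<K$. For $k<K$, choose $t_k$ just below $\eta^k$, so that $h_k\ge(1-\xi)H_k$. This inequality also holds for $k=K$. Choose the group sizes so that (6) holds.

For a bucket-obedient independent policy, let $J$ be the highest bucket containing a candidate's posterior mean. If a member of $G_1\cup\dots\cup G_k$ is selected, then $J\le k$ and all posterior means are at most $\eta^J$. By independence, $W_k\le\mathbb E[H_J\mathbf 1_{J\le k}]$. Hence
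$$\frac{(1-\xi)^2K}\alpha\le\sum_k\frac{W_k}{H_k}\le\frac1{1-\xi}.$$
Let $\xi\to0$.

In [1], utilities are computed using a canonical value for each bucket. The same proof covers that convention: replace the leading factors $t_k$ in $h_k$ and $\eta^k$ in $H_k$, and $t_m$ in (5), by the canonical values of their buckets. ∎

## 5. Proof of Theorem 5

We use two published hardness results. For a graph on $\nu$ vertices, let $\chi$ be its chromatic number and $\iota$ its independence number.

- **Khot [8].** For every sufficiently large constant $\chi_0$ there is a constant $\Delta$ such that, on graphs of maximum degree at most $\Delta$, it is NP-hard to distinguish $\chi\le\chi_0$ from $\iota/\nu\le\chi_0^{-(\log\chi_0)/25}$.
- **Feige and Kilian [4], derandomized by Zuckerman [10].** For every $\delta>0$, it is NP-hard to distinguish $\chi\le\nu^\delta$ from $\iota\le\nu^\delta$.

**Construction.** Take a graph together with any proper coloring $\ell$ by colors $1,\dots,m$, where $m\ge2$. Give vertex $k$ the threshold
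$$t_k=1+\frac{\ell(k)}{2m}\in(1,3/2].$$
For each edge $kl$, create $N_{kl}=\lceil(\ln m)/|t_k-t_l|\rceil$ binary incumbents with $V=2$ and $\gamma=1/4$. Thus $q(t)=1/(4(2-t))$, and $1/4\le q(t_k)\le1/2$.

Let $I_k$ be the set of incumbents on the edges at $k$. Let $d\ge1$ be an upper bound on every $|I_k|$, and put $\varepsilon=1/(15d)$. Let $D$ be the least positive integer with $(4^{d+1}Dm)^{d/D}\le2$. It is polynomially bounded in $d$ and $m$.

For each vertex $k$, create $D$ candidates of deterministic value $t_k$. Each candidate has its own resource, of capacity
$$w_k=\frac1{t_k\,q(t_k)^{|I_k|}}\le4^d .$$
The users of that resource are the candidate and all of $I_k$.

**Claim 1.** *Some obedient independent policy gives every agent at least $1/(\chi+1)$.*

For an independent set of vertices, the sets $I_k$ are disjoint. For each vertex $k$ in the set, pool every member of $I_k$ at $t_k$. Each candidate of $k$ can then be served with probability $q(t_k)^{|I_k|}$, which gives it utility $1$.

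If nothing is revealed, the incumbents tie at $7/4$. Sharing the resources equally gives each member of $I_k$ at least $\frac74w_k/|I_k|\ge2^{|I_k|}/|I_k|\ge1$.

Mix uniformly over this policy and the policies for the $\chi$ classes of an optimal coloring. This proves Claim 1.

**Claim 2.** *Every $\varepsilon$-obedient independent policy has Nash welfare at most $4(\iota/\nu+1/m)$.*

Fix the public coin. Let $\mu_j$ be the posterior mean of incumbent $j$, and put $\tau_k=(1+\varepsilon)t_k\le8/5$. Define
$$Y_k=\prod_{j\in I_k}\frac{2-t_k}{2-\mu_j}$$
if $\mu_j\le\tau_k$ for all $j\in I_k$, and $Y_k=0$ otherwise.

By (4), a message $\sigma$ of an incumbent with posterior mean $\mu<2$ has $\Pr[\sigma]=q(\mu)\Pr[\sigma\mid\text{low}]$. The messages are independent. So the utility of a candidate of $k$ is at most
$$t_kw_k\Pr[\mu_j\le\tau_k\ \ \forall j\in I_k]=\mathbb E[\,Y_k\mid\text{all incumbents are low}\,].\tag{8}$$
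The conditioning is the same for every $k$, so it suffices to bound $\sum_kY_k$ pointwise.

Each factor of a nonzero $Y_k$ is at most $(2-t_k)/(2-\tau_k)\le1+4\varepsilon$. Hence $Y_k\le(1+4\varepsilon)^d<2$.

Now let $kl$ be an edge with $t_k<t_l$, and suppose $Y_k>0$. Each incumbent on this edge contributes to $Y_l$ a factor of at most
$$\frac{2-t_l}{2-\tau_k}\le(1+4\varepsilon)\frac{2-t_l}{2-t_k}\le(1+4\varepsilon)\,e^{-(t_l-t_k)} .$$
Therefore $Y_l\le2e^{-N_{kl}(t_l-t_k)}\le2/m$. It follows that $\{k:Y_k>2/m\}$ is an independent set, and
$$\sum_kY_k\le2\iota+2\nu/m .$$

By (8), after averaging over the coin, the candidates' average utility is at most $\beta=2(\iota/\nu+1/m)$. So is their geometric mean. The incumbents form a fraction $\rho\le d/D$ of all agents, and each has utility at most $4^{d+1}D$. Since $\beta\ge1/m$, the Nash welfare is at most
$$\beta^{1-\rho}(4^{d+1}D)^\rho\le\beta\,(4^{d+1}Dm)^{d/D}\le2\beta .$$
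This proves Claim 2.

**Part (a).** Choose $\chi_0$ so large that $\zeta=\chi_0^{-(\log\chi_0)/25}$ satisfies $8\zeta(\chi_0+1)<1/C$. Use Khot's graphs, a constant $m\ge\max\{\Delta+1,1/\zeta\}$, and a greedy coloring $\ell$. Take $d=\Delta\lceil2m\ln m\rceil$. Then $\varepsilon$ and $D$ are constants, and every $f(\{i\})$ is bounded by a constant. The two claims give the required gap with $z=1/(\chi_0+1)$.

**Part (b).** Use the second hardness result, with $m=\nu$ and a different color for each vertex. Then
$$|I_k|\le2\sum_{i=1}^{\nu}\Big\lceil\frac{2\nu\ln\nu}{i}\Big\rceil=O(\nu\log^2\nu).$$
So $1/\varepsilon=O(\nu\log^2\nu)$, and the capacities have polynomial bit length. With $z=1/(\nu^\delta+1)$, the two claims give a gap of at least $\nu^{1-2\delta}/16$. For small $\delta$ and large $\nu$, this exceeds $(1/\varepsilon)^{1-3\delta}$. Rescaling $\delta$ finishes the proof. ∎

## 6. What remains open

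Beyond selection, Theorems 1 and 2 are existence results. We do not know when their guarantees can be achieved efficiently for implicitly given constraints. Theorems 3(c) and 5 use weighted coverage polymatroids. They leave open whether the $\log r$ term is needed for matroids with product priors, and whether selection with independent signals has an approximation scheme for a single objective.
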